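\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oY}{\overline{Y}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oV}{\overline{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
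\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\title[Birational geometry of the moduli of stable cubic surfaces]{The birational geometry of the moduli space of stable marked cubic surfaces, with and without $W(E_6)$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The KSBA compactification $\wY$ of the moduli space of marked cubic surfaces is an iterated blowup of Naruki's compactification $\oY$. Schock found the $W(E_6)$-invariant cones of effective divisors and curves of both spaces, and ran the minimal model program on a slice of the invariant effective cone of $\wY$. We treat the whole five-dimensional cone. We compute the Cox ring of $\wY/W(E_6)$, deduce that this quotient is a Mori dream space, and determine the stable base locus and the projective model of every invariant divisor on $\wY$. We also construct explicitly the equivariant flip of $\oY$. Finally, we show that invariance cannot be dropped: the full cone of curves of $\wY$ has a face which maps linearly onto a circular cone, so it has uncountably many extremal rays.
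\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be the moduli space of smooth marked complex cubic surfaces, on which the Weyl group $W=W(E_6)$ acts by changing the marking. It has two distinguished smooth equivariant compactifications. The first is Naruki's cross-ratio variety $\oY$ \cite{Nar}. The second is the moduli space $\wY$ of stable marked cubic surfaces, constructed by Hacking, Keel, and Tevelev \cite{HKT}.

Schock \cite{Sch} showed that the $W$-invariant effective cones of $\oY$ and $\wY$ are spanned by boundary divisors, and that their invariant cones of curves are spanned by finitely many explicit strata. He obtained the stable base locus decomposition of the two-dimensional invariant effective cone of $\oY$, and the log canonical models along a two-parameter slice of the five-dimensional cone of $\wY$. He left open the decomposition of the rest of that cone, and the explicit construction of a flip of $\oY$. In this article we solve both problems. We then ask whether the finite generation of the cone of curves of $\wY$ survives without invariance, and show that it does not.

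We first fix notation. The boundary of $\oY$ consists of the sum $B_{A_1}$ of 36 divisors of type $A_1$ and the sum $B_{A_2^3}$ of 40 divisors of type $A_2^3$, which we call \emph{cusps}. A nonempty intersection of $k$ divisors of type $A_1$ is a \emph{$kA_1$ stratum}. One obtains $\wY$ by blowing up in turn the $4A_1$ points, the $3A_1$ curves, and the $2A_1$ surfaces. For $1\le k\le4$ let $B_k\subset\wY$ be the sum of the divisors which dominate the $kA_1$ strata, and let $B_b$ be the preimage of the cusps. (These are $B_a,B_{a_2},B_{a_3},B_{a_4},B_b$ in \cite{Sch}.) Every invariant $\bQ$-divisor class is uniquely of the form
\[
(c_1,c_2,c_3,c_4,c_b):=c_1B_1+c_2B_2+c_3B_3+c_4B_4+c_bB_b .
\]
The \emph{model} of an effective $\bQ$-divisor $D$ on a variety $X$ is $X(D)=\Proj\bigoplus_m H^0(X,mD)$, with $m$ sufficiently divisible. We write $\bB(D)$ for the stable base locus.

Our first result shows that all the invariant models of $\wY$ are governed by the invariant theory of binary cubics. Let $U=\bC^2$, let
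\[
\cA=\bC[\Sym^3U^*\oplus U\oplus U]^{\SL(U)}
\]
be the ring of joint invariants of a binary cubic and two vectors, and let $\disc\in\cA$ be the discriminant of the cubic.

\begin{theorem}[Theorems \ref{thm:cox} and \ref{thm:models}]\label{intro:cox}
The quotient $\wY/W$ is a Mori dream space, with
\[
\Cox(\wY/W)\cong \cA[t_1,t_2,t_3,\phi,g]/(gt_3-\disc).
\]
This ring is generated by 17 explicit elements. Every invariant effective $\bQ$-divisor $D$ on $\wY$ has a finitely generated section ring. If $D$ is big, then $\wY(D)$ is the normalization in $\bC(Y)$ of $\Spec\Cox(\wY/W)/\!\!/_D\,\bG_m^5$. Otherwise $\wY(D)$ is a point. Only finitely many models occur.
\end{theorem}

The stable base loci involve one divisor which is neither a boundary divisor nor an Eckardt divisor. Up to scalar, there is a unique invariant of cubic surfaces of degree 24 which has multiplicity 4 at the $4A_1$ points of $\oY$. Let $T\subset\wY$ be the strict transform of its zero divisor.

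\begin{theorem}[Theorem \ref{thm:sbl}]\label{intro:sbl}
Let $D=(c_1,c_2,c_3,c_4,c_b)$ be an invariant effective $\bQ$-divisor on $\wY$. Then $\bB(D)$ is the union of those loci in Table \ref{tab:sbl} for which some linear form in the same row is negative on $D$. In particular, the invariant movable cone is cut out of the effective cone by the 27 forms attached to the first five loci.
\end{theorem}

\begin{table}[htpb]
\caption{Stable base loci of invariant divisors on $\wY$.}\label{tab:sbl}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|}
\hline
Locus & Linear forms\\ \hline\hline
$B_1$ & $5c_2-6c_1$,\quad $5c_3-7c_1$,\quad $3c_4-4c_1$,\quad $5c_b-3c_1$,\\
 & $c_2+3c_4-6c_1$,\quad $c_3+6c_4-11c_1$,\quad $9c_4+c_b-15c_1$\\ \hline
$B_2$ & $2c_1-c_2$,\quad $6c_3-7c_2$,\quad $3c_4-2c_2$,\quad $2c_b-c_2$,\\
 & $6c_3+3c_4-11c_2$,\quad $3c_4+2c_b-5c_2$\\ \hline
$B_3$ & $3c_1-c_3$,\quad $3c_2-2c_3$,\quad $9c_4-4c_3$,\quad $3c_b-c_3$,\\
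 & $c_4+2c_b-2c_3$,\quad $9c_4+6c_b-10c_3$\\ \hline
$B_4$ & $4c_1-c_4$,\quad $2c_2-c_4$,\quad $4c_3-3c_4$,\quad $4c_b-c_4$\\ \hline
$B_b$ & $3c_1-c_b$,\quad $3c_2-2c_b$,\quad $c_3-c_b$,\quad $9c_4-4c_b$\\ \hline
$B_1\cap B_3$ & $2c_2-c_1-c_3$,\quad $4c_b-c_1-c_3$,\quad $6c_4+4c_b-5c_1-5c_3$\\ \hline
$B_1\cap B_4$ & $3c_2-2c_1-c_4$,\quad $3c_3-c_1-2c_4$,\quad $6c_b-2c_1-c_4$\\ \hline
$B_1\cap B_b$ & $3c_2-3c_1-c_b$,\quad $3c_3-3c_1-2c_b$\\ \hline
$B_2\cap B_4$ & $2c_3-c_2-c_4$\\ \hline
$B_2\cap B_b$ & $3c_3-3c_2-c_b$\\ \hline
$B_1\cap T$ & $5c_4-8c_1$\\ \hline
$B_2\cap T$ & $c_4-c_2$,\quad $2c_3+2c_4-5c_2$\\ \hline
$B_3\cap T$ & $3c_4-2c_3$\\ \hline
$B_1\cap B_2\cap T$ & $2c_4-2c_1-c_2$\\ \hline
$B_1\cap B_3\cap T$ & $4c_4-5c_1-c_3$\\ \hline
\end{tabular}
\end{table}

On $\oY$, the divisor $B_{A_1}+B_{A_2^3}$ defines a small contraction. The existence of its flip $\oX$ is deduced in \cite{Sch} from the general theory of flips. We construct it.

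\begin{theorem}[Theorem \ref{thm:flip}]\label{intro:flip}
The quotient $\oY/W$ is toric. The flip $\oX$ is the normalization in $\bC(Y)$ of the quotient of $(\bC^4\smallsetminus0)\times(\bC^2\smallsetminus0)$ by $\bG_m^2$ acting with weights
\[
\left(\begin{array}{cccc|cc}0&1&2&3&5&4\\-1&0&2&3&6&6\end{array}\right).
\]
The map $\oY\dashrightarrow\oX$ is resolved by the normalized blowup of a complete intersection supported on the $2A_1$ surfaces.
\end{theorem}

Without invariance the picture is very different.

\begin{theorem}[Theorem \ref{thm:round}]\label{intro:round}
The closed cone of curves $\NE(\wY)$ has a face which maps linearly onto a circular cone in $\bR^3$. Consequently $\NE(\wY)$ has uncountably many extremal rays, the cone spanned by the classes of curves on $\wY$ is not closed, and the nef cone of $\wY$ is not polyhedral.
\end{theorem}

Thus no list of curves, finite or infinite, can replace Schock's list of strata once invariance is dropped. We do not classify all the extremal rays of $\NE(\wY)$.

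\subsection{Context}

The closest work to ours, besides \cite{Sch}, is that of Casalaina-Martin, Grushevsky, and Hulek \cite{CGH}. They determine the effective and nef cones of $\oY/W$ and of the corresponding space of cubic surfaces with a line. For moduli of pointed rational curves, the Cox ring of $\oM_{0,6}$ is finitely generated \cite{Cas} and its symmetric models are known \cite{Moon}, whereas Braun has recently shown that $\oM_{0,7}$ is not a Mori dream space \cite{Bra}.

We use the standard description of the Cox ring of a blowup as an extended multi-Rees algebra, and the Hu--Keel correspondence between birational models and torus quotients \cite{HK}. The source of roundness in Theorem \ref{intro:round} is a well-known surface, the blowup of $\bP^2$ at the twelve points of the dual Hesse configuration. Its nef cone is discussed by Totaro \cite[\S1]{Tot}, who attributes the example to Zhang and Blache. We find this surface as an intersection of Eckardt divisors, and extend a round cone of nef classes from it to the fourfold. Nefness is proved by restricting successively to smaller subvarieties, in the manner of \cite{KM}.

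\subsection{Outline}

In Section \ref{sec:naruki} we find generators for the invariants of cubic surfaces which are adapted to the boundary of $\oY$. Section \ref{sec:flip} uses them to prove Theorem \ref{intro:flip}. We prove Theorem \ref{intro:cox} in Section \ref{sec:cox} and Theorem \ref{intro:sbl} in Section \ref{sec:sbl}. Section \ref{sec:round}, which depends only on Proposition \ref{prop:boundary}, contains the proof of Theorem \ref{intro:round}.

\section{Naruki's compactification}\label{sec:naruki}

\subsection{Boundary strata of $\oY$}

Roots are always taken up to sign, and pullbacks of divisors are usually suppressed from the notation. The $A_1$ divisors $D_\alpha$ are indexed by the roots $\alpha$ of $E_6$, and the cusps by the subsystems $A_2^3$. The following facts come from \cite{Nar}; see \cite[\S\S1--4]{CvG} and \cite[\S2]{Sch}, and \cite{Moon} for the last sentence of (3).

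\begin{proposition}\label{prop:boundary}
\begin{enumerate}
\item The boundary of $\oY$ has simple normal crossings. The group $W$ acts faithfully on $\oY$, and transitively on the cusps and on the $kA_1$ strata for each $k$. There are 135 points of type $4A_1$. The reflection in $\alpha$ fixes $D_\alpha$ pointwise, and two $A_1$ divisors meet exactly when their roots are orthogonal.
\item The cusps are disjoint, and contracting them to points gives the GIT moduli space $\oM$ of marked cubic surfaces. The class $H=\frac14(B_{A_1}+3B_{A_2^3})$ is the pullback of an ample class on $\oM$. A cusp $K$ is isomorphic to $(\bP^1)^3$, with $K|_K=-h_1-h_2-h_3$. It meets $D_\alpha$ only for the nine roots of its subsystem. The roots of the $m$th factor cut out three fibers, of class $h_m$, of the $m$th projection.
\item We have $D_\alpha\cong\oM_{0,6}$. The other $A_1$ divisors cut out the sum $\partial_2$ of the boundary divisors $D_{ij}$, the cusps cut out the sum $\partial_3$ of the $D_{ijk}$, and $H|_{D_\alpha}=\frac15(\partial_2+3\partial_3)$. The divisor $\partial_2$ is exceptional for a birational morphism onto the Igusa quartic.
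\item A $2A_1$ surface $P=D_\alpha\cap D_\beta$ is the blowup of $\bP^2$ at the points $(z_1:z_2:z_3)=(\pm1:\pm1:1)$. The cusps cut out the four exceptional curves. The six roots orthogonal to $\alpha$ and $\beta$ cut out the lines $z_i=\pm z_j$, and their reflections generate a group $S_4$ permuting the four points. If $h$ is the class of a line, then $H|_P=h$ and $D_\alpha|_P=-h$.
\end{enumerate}
\end{proposition}

By (4), the $4A_1$ points of $P$ are the three coordinate points. A $3A_1$ curve is a $\bP^1$ which contains one $4A_1$ point and meets the cusps in two points.

\begin{lemma}\label{lem:local}
At a $4A_1$ point there are analytic coordinates $w_1,\dots,w_4$ in which the $A_1$ divisors are the coordinate hyperplanes and the stabilizer is the group of all signed permutations. Hence $\oY/W$ is smooth at the image point, and the elementary symmetric functions $\sigma_1,\dots,\sigma_4$ of $w_1^2,\dots,w_4^2$ are coordinates there.
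\end{lemma}

\begin{proof}
Linearize the action of the stabilizer. The four $A_1$ divisors are mirrors, so we may take them to be the coordinate hyperplanes. An element which preserves an axis preserves the corresponding $3A_1$ curve, its $4A_1$ point, and its pair of cusp points. Its square fixes three points of that curve, so the element acts on the axis by $\pm1$. After rescaling the coordinates, the stabilizer therefore consists of signed permutations. It has order $51840/135=384$, so it contains all of them.
\end{proof}

\subsection{Invariants adapted to the boundary}

Let $R=\bC[I_8,I_{16},I_{24},I_{32},I_{40}]$ be the ring generated by Salmon's invariants of cubic surfaces, graded so that $I_{8d}\in R_d$. Then
\[
\bP:=\oM/W=\Proj R=\bP(1,2,3,4,5).
\]
The invariant $J_1=I_8$ does not vanish at the image $o\in\bP$ of the cusps. The discriminant $\Delta\in R_4$ is irreducible and defines the image of $B_{A_1}$. For these classical facts see \cite{DvG}.

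For $f\in R_d$, let $v_b(f)$ be the order of $f/J_1^d$ along a cusp. By Lemma \ref{lem:local}, $\Delta$ vanishes to order 2 along $B_{A_1}$. Its divisor on $\oY$ is numerically trivial on the cusps, so this divisor is $2B_{A_1}+6B_{A_2^3}=8H$. Thus $v_b(\Delta)=6$, and the elements of $R_d$ are sections of $2dH$.

\begin{lemma}\label{lem:count}
For $2\le m\le6$, the condition $v_b\ge m$ defines a subspace of $R_d$ of codimension at most $m-1$.
\end{lemma}

\begin{proof}
The Weyl group $S_3^3$ of the subsystem of a cusp $K$ acts on $K$ factor by factor, each $S_3$ permuting three points of $\bP^1$. Let $V_i$ be the two-dimensional irreducible representation of the $i$th factor. Two linearizations of $-K|_K$ differ by a character, and twisting $V_i$ by a character does not change its isomorphism class. So $H^0(K,-kK|_K)\cong\bigotimes_{i=1}^3\Sym^kV_i$. For $k=0,\dots,5$, the space of invariants has dimension $1,0,1,1,1,1$. If $v_b(f)=k$, then the leading term of $f/J_1^d$ lies in this space.
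\end{proof}

Since $\dim R_5=7$, we can choose $F\in R_5\smallsetminus\bC J_1\Delta$ with $v_b(F)\ge6$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item As a section of $10H-6B_{A_2^3}$, the invariant $F$ cuts out the divisor $2\partial_2$ on each $D_\alpha$.
\item Restriction to a $2A_1$ surface gives an isomorphism $R/(\Delta,F)\cong\bC[z_1^2,z_2^2,z_3^2]^{S_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction is nonzero because $\Delta$ does not divide $F$. Its class is $2\partial_2$, and an exceptional divisor is the only effective divisor in its class.

(2) By (1), the locus $\Delta=F=0$ in $\bP$ is the image of $P$, which is irreducible. At the image of a $4A_1$ point the space $\bP$ is smooth, so $\cO_\bP(1)$ is invertible there. Moreover $(\Delta)=(\sigma_4)$ at this point, and (1) gives $(\Delta,F)=(\sigma_4,\sigma_3)$. The complete intersection $R/(\Delta,F)$ is therefore generically reduced, hence a domain, and it embeds in $\bigoplus_dH^0(\bP^2,\cO(2d))$.

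The restriction of $J_1$ is nonzero and defines an $S_4$-invariant conic, so it is a multiple of $z_1^2+z_2^2+z_3^2$. The functions $f/J_1^d$ are invariant, so the image lies in $\bC[z_1^2,z_2^2,z_3^2]^{S_3}$. Both rings have Hilbert series $1/(1-t)(1-t^2)(1-t^3)$.
\end{proof}

Scale this isomorphism, and define $J_2\in R_2$ and $J_3\in R_3$, so that on $P$
\[
\prod_{i=1}^3(Z+z_i^2)=Z^3+3J_1Z^2+3J_2Z+J_3 .
\]
This cubic equals $(Z+J_1)^3-3x(Z+J_1)+y$, and its discriminant is a multiple of $G$, where
\begin{equation}\label{eq:xyG}
\begin{gathered}
x=J_1^2-J_2,\qquad y=2J_1^3-3J_1J_2+J_3,\\
G=y^2-4x^3=4J_1^3J_3-3J_1^2J_2^2-6J_1J_2J_3+4J_2^3+J_3^2 .
\end{gathered}
\end{equation}
By Lemma \ref{lem:F}, $R=\bC[J_1,J_2,J_3,\Delta,F]=\bC[J_1,x,y,\Delta,F]$. The images in $\bP$ of the $2A_1$, $3A_1$, and $4A_1$ strata are defined by $(\Delta,F)$, $(\Delta,F,G)$, and $(\Delta,F,J_2,J_3)$. Note also that $J_3(o)\ne0$.

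We call a valuation \emph{monomial} in given coordinates, with given weights, if its value on a polynomial or power series is the least weight of a monomial which occurs. This holds whenever the leading forms of the coordinates are algebraically independent.

\begin{proposition}\label{prop:vb}
The valuation $v_b$ is monomial in $J_1,x,y,\Delta,F$, with weights $0,2,3,6,6$.
\end{proposition}

\begin{proof}
Let $d=2$ or $3$. Since $\dim R_d=d$, Lemma \ref{lem:count} gives a nonzero element of $R_d$ with $v_b\ge d$. On $P$ it becomes a symmetric form of degree $d$ in the variables $z_i^2$, with multiplicity $d$ at $(1,1,1)$. Such a form is invariant under simultaneous translation of these variables, so the element is a multiple of $x$ or $y$. Thus $v_b(x)\ge2$ and $v_b(y)\ge3$.

Set $J_1=1$, and consider the terms of orders $2,3,6,6$ of $x,y,\Delta,F$ along a cusp $K$. By Lemma \ref{lem:F}(1), a common zero of the last two lies on an exceptional curve of a $2A_1$ surface. Identify this curve with $\bP(\bC^3/\bC(1,1,1))$ using the variables $z_i^2$. The forms $x$ and $y$ have no common zero on it, since both vanish only when the cubic has a triple root. So the four terms have no common zero on $K$. They form a system of parameters in the four-dimensional ring $\bigoplus_kH^0(K,-kK|_K)$, and are therefore algebraically independent.
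\end{proof}

\section{$W(E_6)$-equivariant birational models of $\oY$}\label{sec:flip}

Let $X$ be $\oY$ or $\wY$, and let $\rho:X\to Q=X/W$ be the quotient map. Then $Q$ is normal, projective, and $\bQ$-factorial, and the invariant $\bQ$-divisor classes on $X$ are the pullbacks from $Q$. Let $v_i$ be the valuations of the exceptional prime divisors of the birational morphism $Q\to\bP$. The class group of $Q$ is freely generated by these divisors and the divisor of $J_1$, and
\begin{equation}\label{eq:rees}
\Cox(Q)=\bigoplus_{d,\,m_i\in\bZ}\{f\in R_d: v_i(f)\ge m_i\text{ for all }i\}\prod_it_i^{-m_i}\ \subset\ R[t_i^{\pm1}].
\end{equation}

\begin{lemma}\label{lem:descent}
Let $D$ be a $\bQ$-divisor on $Q$. Then $\bB(\rho^*D)=\rho^{-1}\bB(D)$. If the section ring of $D$ is finitely generated, then that of $\rho^*D$ is a finite module over it. If in addition $D$ is big, then $X(\rho^*D)$ is the normalization of $Q(D)$ in $\bC(Y)$.
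\end{lemma}

\begin{proof}
We may assume that $D$ is Cartier. Its section ring is the ring of $W$-invariants in the normal domain $\bigoplus_mH^0(X,m\rho^*D)$. The last two assertions follow from the finiteness of integral closure. If a point lies outside $\bB(\rho^*D)$, then so does its orbit, and a general section of a suitable multiple vanishes nowhere on that orbit. The product of the translates of this section is invariant and does not vanish at the point. The other inclusion of base loci is clear.
\end{proof}

\begin{theorem}\label{thm:flip}
The variety $\oY/W$ is toric, with homogeneous coordinates
\[
t_b,\quad J_1,\quad \bar x=x/t_b^2,\quad \bar y=y/t_b^3,\quad \bar F=F/t_b^6,\quad \bar\Delta=\Delta/t_b^6 ,
\]
whose degrees $(d,m_b)$ are the columns of the matrix in Theorem \ref{intro:flip}. The invariant effective cone of $\oY$ has the four chambers listed below, where $(p,q)$ denotes $pB_{A_1}+qB_{A_2^3}$. In each case the model is the normalization in $\bC(Y)$ of $\Omega/\bG_m^2$, where $\Omega\subset\bC^6$ is the set on which some coordinate on each side of the bar is nonzero.
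\[
\begin{array}{c|c|c}
\text{Rays of the chamber}&\text{Coordinates}&\text{Model}\\ \hline
(0,1),\ (1,3)& t_b\mid J_1,\bar x,\bar y,\bar F,\bar\Delta&\oM\\
(1,3),\ (1,1)& t_b,J_1\mid\bar x,\bar y,\bar F,\bar\Delta&\oY\\
(1,1),\ (5,3)& t_b,J_1,\bar x,\bar y\mid\bar F,\bar\Delta&\oX\\
(5,3),\ (1,0)& t_b,J_1,\bar x,\bar y,\bar F\mid\bar\Delta&\oV
\end{array}
\]
The ray $(5,3)$ gives a morphism $\oX\to\oV$ which contracts each $A_1$ divisor to a point. The flip $\oY\dashrightarrow\oX$ is resolved by the normalized blowup of the scheme $B_{A_1}\cap\{\bar F=0\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:rees} and Proposition \ref{prop:vb}, the Cox ring is the polynomial ring on the six coordinates. Hence $\oY/W$ is toric \cite[Corollary 2.10]{HK}. The degree $(d,m_b)$ pulls back to $2dH-m_bB_{A_2^3}$, so the six coordinates lie on the rays
\[
(0,1),\ (1,3),\ (1,1),\ (1,1),\ (5,3),\ (1,0).
\]
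The table follows from the quotient construction of toric varieties and Lemma \ref{lem:descent}. A monomial whose degree lies on the ray $(5,3)$ is divisible by $\bar\Delta$ unless it is a power of $\bar F$, so this ray contracts the $A_1$ divisors to points. Moving beyond the ray only multiplies all sections by a power of $\bar\Delta$, so the model of the ray is $\oV$.

Finally, take a sufficiently divisible degree $(d,m_b)$ in the third chamber, and put $n=m_b-d>0$. The base locus of the monomials of this degree is $\bar F=\bar\Delta=0$, and at each point of it one of $\bar x,\bar y$ is a unit. A monomial $t_b^iJ_1^j\bar x^k\bar y^l\bar F^r\bar\Delta^s$ of this degree satisfies $r+2s=n+i+j$. Both $\bar F^n$ and $\bar\Delta^{n/2}$ occur multiplied by a power of $\bar x$, and also multiplied by a power of $\bar y$. Let $\delta$ be a local equation of $B_{A_1}$, so that $(\bar\Delta)=(\delta^2)$ on $\oY$. The base ideal lies between $(\bar F^n,\delta^n)$ and $(\bar F,\delta)^n$, so it becomes invertible on the blowup of $(\bar F,\delta)$. The normalized blowup therefore maps to $\oX/W$, and hence to $\oX$.
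\end{proof}

\begin{remark}
In \cite[Theorem 1.4(4)]{Sch} the last two chambers are both assigned the model $\oX$. The theorem shows that the model changes at the ray $(5,3)$.
\end{remark}

\section{The moduli space of stable cubic surfaces}\label{sec:cox}

\subsection{Orders of vanishing along the boundary of $\wY$}

For $f\in R_d$ and $k=2,3,4$, put $v_k(f)=\frac12\ord_{B_k}(f/J_1^d)$. Let $A=\bC[J_1,J_2,J_3]$, so that $R=A[\Delta,F]$.

\begin{proposition}\label{prop:vk}
If $f=\sum f_{ij}\Delta^iF^j$ is homogeneous, with $f_{ij}\in A$, then
\[
v_k(f)=\min_{i,j}\big(v_k(f_{ij})+ki+(k-1)j\big).
\]
On $A$, the valuation $v_2$ is trivial, $v_3$ is the order of divisibility by $G$, and $v_4$ is monomial in $J_1,J_2,J_3$ with weights $0,1,2$.
\end{proposition}

\begin{proof}
We work at a $4A_1$ point, with the coordinates of Lemma \ref{lem:local}. There $\ord_{B_k}$ is the order in the variables $w_1,\dots,w_k$. Let $\sigma_j'$ and $\sigma_j''$ be the elementary symmetric functions of $w_1^2,\dots,w_k^2$ and of the remaining squares. The leading form of $\sigma_j$ is $\sigma_j''$ if $j\le4-k$, and $\sigma''_{4-k}\sigma'_{j+k-4}$ otherwise. These four forms are algebraically independent. Hence $v_k$ is monomial in the $\sigma_j$, with weights $\max(0,j+k-4)$.

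The invariant $J_1$ does not vanish at our point, so we set $J_1=1$. By \eqref{eq:xyG}, the functions $(s_1,s_2,s_3,s_4)=(J_2,G,F,\Delta)$ are also local coordinates on $\bP$. For every $j$ we have $(s_j,\dots,s_4)=(\sigma_j,\dots,\sigma_4)$, because both sides are the reduced ideal of the image of the $(5-j)A_1$ strata. The weights are nonnegative and nondecreasing in $j$, so the two coordinate systems define the same weight filtration. Thus $v_k$ is monomial in $J_2,G,F,\Delta$, with weights
\[
(0,0,1,2),\qquad(0,1,2,3),\qquad(1,2,3,4)
\]
for $k=2,3,4$. The elements of $A$ are power series in $J_2$ and $G$ alone. This proves everything except the last claim, which holds because $G=4J_3-3J_2^2$ up to terms of weight at least 3.
\end{proof}

Each of $v_2,v_3,v_4,v_b$ has value group $\bZ$ on $\bC(\bP)$. They are therefore the valuations of the four exceptional divisors of $\wY/W\to\bP$. The section $ft_2^{-m_2}t_3^{-m_3}t_4^{-m_4}t_b^{-m_b}$ in \eqref{eq:rees}, with $f\in R_d$, has class
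\begin{equation}\label{eq:class}
\tfrac d2(1,2,3,4,3)-(0,2m_2,2m_3,2m_4,m_b)
\end{equation}
on $\wY$.

\subsection{The Cox ring}

Put
\[
t_1=\frac{\Delta}{t_2^2t_3^3t_4^4t_b^6},\qquad
\phi=\frac{F}{t_2t_3^2t_4^3t_b^6},\qquad
g=\frac{G}{t_3t_4^2t_b^6},
\]
\[
f_0=t_4,\qquad f_1=J_1,\qquad f_2=J_2/t_4,\qquad f_3=J_3/t_4^2 .
\]
Consider the binary cubic $f_0\lambda^3+3f_1\lambda^2\mu+3f_2\lambda\mu^2+f_3\mu^3$. Let $p_0,p_1,p_2$ be the coefficients of its Hessian divided by $t_b^2$, and let $q_0,\dots,q_3$ be the coefficients of its cubic covariant divided by $t_b^3$. We normalize them so that
\[
p_0=\frac{f_1^2-f_0f_2}{t_b^2}=\frac{x}{t_b^2},\qquad
q_0=\frac{2f_1^3-3f_0f_1f_2+f_0^2f_3}{t_b^3}=\frac{y}{t_b^3}.
\]

\begin{theorem}\label{thm:cox}
We have $\Cox(\wY/W)\cong\cA[t_1,t_2,t_3,\phi,g]/(gt_3-\disc)$. This ring is generated by the 17 elements
\[
t_1,\ t_2,\ t_3,\ t_4,\ t_b,\quad \phi,\ g,\quad f_1,\ f_2,\ f_3,\quad p_0,\ p_1,\ p_2,\quad q_0,\ q_1,\ q_2,\ q_3 .
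\]
\end{theorem}

\begin{proof}
Let
\[
\cA'=\bigoplus\{f\in A_d:v_4(f)\ge m_4,\ v_b(f)\ge m_b\}\,t_4^{-m_4}t_b^{-m_b}.
\]
By Propositions \ref{prop:vb} and \ref{prop:vk}, each summand of \eqref{eq:rees} is spanned by elements with $f=f'G^n\Delta^iF^j$, where $f'\in A$ is not divisible by $G$. Such an element is the product of $g^nt_1^i\phi^j$, nonnegative powers of $t_2$ and $t_3$, and an element of $\cA'$. So the Cox ring is spanned over the polynomial ring $\cA'[t_1,t_2,\phi]$ by $1$ and the powers of $t_3$ and of $g$. These are linearly independent, since they have different degrees in $t_3$. The only relation is therefore $gt_3=Gt_4^{-2}t_b^{-6}$, whose right side lies in $\cA'$.

Next we identify $\cA'$ with $\cA$. Imposing the conditions on $v_4$ and on $v_b$ separately gives
\begin{equation}\label{eq:two}
\cA'=\bC[f_0,f_1,f_2,f_3,t_b^{\pm1}]\cap\bC[f_0^{\pm1},f_1,p_0,q_0,t_b].
\end{equation}
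For a cubic form $C$ on $U$ and vectors $u,v\in U$, define invariants with the same names by
\[
C(\lambda u+\mu v)=f_0\lambda^3+3f_1\lambda^2\mu+3f_2\lambda\mu^2+f_3\mu^3,\qquad t_b=\det(u,v).
\]
Where $t_b\ne0$, a unique element of $\SL(U)$ moves $u,v$ to $(1,0),(0,t_b)$. Hence $\cA[t_b^{-1}]$ is the first ring in \eqref{eq:two}. Where $f_0\ne0$, a unique element moves $u$ to $(1,0)$ and $C$ to the form $f_0X_1^3+aX_1X_2^2+bX_2^3$. In this normal form,
\[
v=(f_1/f_0,\,t_b),\qquad p_0=-f_0a/3,\qquad q_0=f_0^2b .
\]
Hence $\cA[f_0^{-1}]$ is the second ring in \eqref{eq:two}. The polynomials $C(u)$ and $\det(u,v)$ are coprime, so $\cA$ is the intersection of these two localizations. Thus $\cA=\cA'$, and $Gt_4^{-2}t_b^{-6}$ becomes the discriminant of $C$.

It remains to show that $\cA$ is generated by $t_b$, $\disc$, and the $f_i,p_i,q_i$. We recall the classical polarization argument. The covariants of a binary cubic are generated by the cubic, its Hessian, its cubic covariant, and its discriminant \cite{GY}. The $f_i,p_i,q_i$ are, up to scalars, the polarizations of the first three in $u$ and $v$. Given an element of $\cA$ of bidegree $(k,l)$ in $(u,v)$, restrict it to $u=v$ and express the result in the four covariants. In each monomial, replace the factors by polarizations of total bidegree $(k,l)$. The difference from the given element is bihomogeneous and vanishes for $u=v$, so it is divisible by $\det(u,v)$. We conclude by induction on $k+l$. In the Cox ring the generator $\disc=gt_3$ is redundant.
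\end{proof}

We record the classes of the generators. Following \cite[Theorem 1.5]{Sch}, put
\begin{align*}
N_1&=(1,2,3,4,3),&N_2&=(1,2,3,2,3),&N_3&=(1,2,3,4,1),\\
N_4&=(1,2,3,2,2),&N_5&=(3,6,7,8,3),&N_6&=(5,6,7,8,3).
\end{align*}
By \eqref{eq:class}, $[t_k]=2B_k$ for $1\le k\le4$, $[t_b]=B_b$, and
\begin{equation}\label{eq:degrees}
\begin{gathered}
[f_1]=\tfrac12N_1,\qquad[f_2]=N_2,\qquad[f_3]=\tfrac12(3,6,9,4,9),\\
[p_0]=\tfrac23[q_0]=N_3,\qquad[p_2]=\tfrac23[q_3]=2N_4,\qquad[g]=N_5,\qquad[\phi]=\tfrac12N_6 .
\end{gathered}
\end{equation}
The classes $[p_i]$ form an arithmetic progression, and so do the $[q_i]$. The divisor of $f_3$ is the divisor $T$ of the introduction. It is disjoint from $B_b$, because $J_3(o)\ne0$.

\begin{theorem}\label{thm:models}
The variety $\wY/W$ is a Mori dream space. An invariant $\bQ$-divisor $D$ on $\wY$ is effective exactly when its five coordinates are nonnegative, and then its section ring is finitely generated. If one coordinate is zero, then $\wY(D)$ is a point. Otherwise $D$ is big, and $\wY(D)$ is the normalization in $\bC(Y)$ of $\Spec\Cox(\wY/W)/\!\!/_D\,\bG_m^5$. Only finitely many models occur.
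\end{theorem}

\begin{proof}
By \cite[Proposition 2.9]{HK}, finite generation of the Cox ring makes $\wY/W$ a Mori dream space, and its models are the finitely many GIT quotients of the spectrum of that ring. Every generator other than $t_1,\dots,t_4,t_b$ has five positive coordinates. This determines the effective cone. It also shows that a class with a zero coordinate has at most one section on $\wY/W$, up to scalar. Now apply Lemma \ref{lem:descent}.
\end{proof}

\section{Stable base locus decomposition for $\wY$}\label{sec:sbl}

Let $\cN$ be the cone spanned by $N_1,\dots,N_6$. It is five-dimensional, and it is the invariant nef cone found in \cite{Sch}. We need only the following part of that result, which we prove directly for the reason given in Remark \ref{rmk:T}.

\begin{lemma}\label{lem:nef}
The classes $N_1,\dots,N_6$ are semiample.
\end{lemma}

\begin{proof}
Nef divisors on a Mori dream space are semiample, so it suffices to prove nefness. We use the restriction formulas of \cite[\S4]{Sch}. On a component of $B_1$, the normal bundle is the restriction of $-\frac15(6B_2+7B_3+8B_4+3B_b)$. A component of $B_2$ is $P'\times\bP^1$, where $P'$ is the blowup of a $2A_1$ surface at its three $4A_1$ points. Let $e$ and $e'$ be the sums of the four old and the three new exceptional curves, and let $h'$ be the class of $P'\times pt$. Then $B_1,B_2,B_3,B_4,B_b$ restrict to
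\[
2h',\qquad-7h+3e+e'-h',\qquad6h-3e-2e',\qquad e',\qquad e .
\]
It follows that $N_6$ is numerically trivial on $B_1$, and that $N_5$ is numerically trivial on $B_2$.

The class $N_1=4H$ is nef. The classes
\[
N_2=4H-2B_4,\qquad N_3=4H-2B_b,\qquad N_4=4H-2B_4-B_b
\]
are pulled back from the blowup of $\oY$ at the $4A_1$ points. There they are nef on the cusps and on the exceptional divisors, which are disjoint and have antiample normal bundles. On $P'$ they restrict to $4h-2e'$, $4h-2e$, and $4h-2e'-e$. The first two are nef, and the third is the image of the nef class $2h-e$ under the involution $z_i\mapsto1/z_i$ of $P'$. So $N_2,N_3,N_4$ are nef on $B_2\cup B_3\cup B_4\cup B_b$. For $i=2,3,4$, the class $N_i-\frac15N_6$ is a nonnegative combination of these four divisors, so $N_i$ is also nef on $B_1$. Since $N_i$ is an effective boundary divisor, it is nef.

Let $\Gamma$ be an irreducible curve. If $\Gamma\subset B_2$, then $N_5\cdot\Gamma=0$. Otherwise we use
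\[
3N_5=5N_3+2N_4+4B_2+2B_1,\qquad4N_5=5N_3+2N_4+4B_2+N_6 .
\]
The first identity gives $N_5\cdot\Gamma\ge0$ if $\Gamma\not\subset B_1$, and the second does so if $\Gamma\subset B_1$. Finally, $N_6=N_5+2B_1$ is nonnegative on curves outside $B_1$ and zero on curves in $B_1$.
\end{proof}

For a point $z\in\wY$, let $\omega_z$ be the cone spanned by $\cN$ and by those of the six divisors $B_1,B_2,B_3,B_4,B_b,T$ which do not contain $z$.

\begin{proposition}\label{prop:omega}
An invariant $\bQ$-divisor $D$ satisfies $z\notin\bB(D)$ if and only if $D\in\omega_z$.
\end{proposition}

\begin{proof}
If $D\in\omega_z$, then $z\notin\bB(D)$ by Lemma \ref{lem:nef}. Conversely, suppose that $z\notin\bB(D)$. By Lemma \ref{lem:descent} and Theorem \ref{thm:cox}, a multiple of $D$ is the class of a monomial in generators which do not vanish at $z$. By \eqref{eq:degrees}, every generator other than $t_1,t_2,t_3,t_4,t_b,f_3$ has its class in $\cN$.
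\end{proof}

\begin{theorem}\label{thm:sbl}
For an invariant effective $\bQ$-divisor $D$ on $\wY$, the stable base locus $\bB(D)$ is the union of the loci of Table \ref{tab:sbl} for which one of the listed forms is negative on $D$.
\end{theorem}

\begin{proof}
Each form in the table is nonnegative on $N_1,\dots,N_6$. Among the six divisors $B_1,\dots,B_4,B_b,T$, it is negative exactly on those which define its locus. So it is nonnegative on $\omega_z$ for every point $z$ of that locus. This gives one inclusion, by Proposition \ref{prop:omega}.

For the other, let $z\in\bB(D)$. Then $\gamma(D)<0$ for a linear form $\gamma$ defining a facet of $\omega_z$. The point $z$ lies on each of the six divisors on which $\gamma$ is negative. The form $\gamma$ is nonnegative on $\cN$, and it vanishes on four linearly independent classes among those of
\[
\text{(I)}\quad f_1,\ f_2,\ t_b,\ t_4,\ f_3,\ p_0,\ p_2;\qquad\qquad
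\text{(II)}\quad t_1,\ t_2,\ t_3,\ g,\ \phi .
\]
We list all such forms up to positive scalars. Let $a=(a_1,a_2,b)$ and $\tau=(\tau_1,\tau_2,\tau_3)$ be the values of $\gamma$ on $(f_1,f_2,t_b)$ and on $(t_1,t_2,t_3)$. Put
\[
r=2a_1+2a_2-6b,\qquad s=4a_2-4a_1-6b .
\]
By \eqref{eq:degrees}, we have $\tau_1+2\tau_2+3\tau_3=s$, and the values of $\gamma$ on the two lists are
\begin{align*}
\text{(I)}&\quad a_1,\ \ a_2,\ \ b,\ \ 2a_1-a_2,\ \ 2a_2-a_1,\ \ 2(a_1-b),\ \ 2(a_2-b);\\
\text{(II)}&\quad\tau_1,\ \ \tau_2,\ \ \tau_3,\ \ r-\tau_3,\ \ \tfrac12(\tau_1+r-\tau_3).
\end{align*}
Nonnegativity on $\cN$ means that
\begin{equation}\label{eq:adm}
a_1,a_2\ge\max(0,b),\qquad r-\tau_3\ge0,\qquad\tau_1+r-\tau_3\ge0 .
\end{equation}
The form is recovered from $a$ and $\tau$ by
\begin{equation}\label{eq:gamma}
2\gamma=\tau_1c_1+\tau_2c_2+\tau_3c_3+(2a_1-a_2)c_4+2bc_b .
\end{equation}
The classes (I) span a three-dimensional space. We distinguish cases by the dimension of the span of those on which $\gamma$ vanishes.

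\emph{Dimension 3.} Here $a=0$, and one of the values (II) vanishes. This gives four forms, with $\tau=(2,-1,0)$, $(3,0,-1)$, $(0,3,-2)$, $(-1,2,-1)$.

\emph{Dimension 2.} By \eqref{eq:adm}, the vector $a$ is one of
\[
(1,0,0),\ (0,1,0),\ (1,2,0),\ (2,1,0),\ (0,0,-1),\ (1,1,1),\ (1,2,1),\ (2,1,1).
\]
Given $a$, the vanishing of two of the values (II) must determine $\tau$. So $\tau$ is one of
\[
\Big(0,\frac{s-3r}2,r\Big),\ \ (s,0,0),\ \ \Big(0,\frac s2,0\Big),\ \ \Big(0,0,\frac s3\Big),\ \ \Big(-r,\frac{r+s}2,0\Big),\ \ \Big(\frac{s-3r}4,0,\frac{r+s}4\Big),
\]
or $(s-3r,0,r)$. Since $s-3r=12b-10a_1-2a_2\le0$, this last vector satisfies \eqref{eq:adm} only when it equals the first. Imposing \eqref{eq:adm} and removing repetitions leaves $5,6,6,6,6,1,3,3$ forms for the eight vectors $a$, in the order listed.

\emph{Dimension at most 1.} Now $\gamma$ vanishes on three independent classes in (II). This forces $s=3r$, or $r=0$, or else $\tau=(s,0,0)$ with $s(r+s)=0$. If $s=3r$, then $a$ is a multiple of $(1,1,1)$, which belongs to the previous case. If $r=0$, then $a$ lies in the cone spanned by $(1,2,1)$ and $(2,1,1)$, whose edges belong to the previous case. In its interior $s\ne0$ and no value (I) vanishes, so $\gamma$ cannot vanish on four independent classes. Thus $r\ne0$ and $\tau=(s,0,0)$, and one of the values (I) must vanish. The solutions are
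\begin{align*}
s=0:&\quad a=(1,1,0),\ (3,6,2),\ (2,5,2),\ (6,3,-2),\ (3,0,-2);\\
r+s=0:&\quad a=(3,1,0),\ (6,12,5),\ (3,7,3),\ (12,6,1),\ (6,0,-1).
\end{align*}

We have found $4+36+10=50$ forms. By \eqref{eq:gamma}, they are the 43 forms of Table \ref{tab:sbl}, the five coordinates, and the two forms $3c_4-2c_b$ and $6c_4-9c_1-c_b$. The form $\gamma$ is not a coordinate, because $D$ is effective. It is not one of the last two forms, because they are negative on both of the disjoint divisors $B_b$ and $T$. So $\gamma$ appears in the table, and $z$ lies on the corresponding locus.
\end{proof}

\begin{remark}\label{rmk:T}
On a component of $B_1$, the divisor $T$ restricts to an effective divisor of class $\frac15(6B_2+12B_3-2B_4+18B_b)$. So the symmetric effective cone of this threefold is larger than the cone spanned by its boundary, contrary to a lemma in \cite[\S5.2]{Sch}. For this reason we have not used the description of the cones of $\wY$ in \cite{Sch}. Our results agree with that description.
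\end{remark}

\section{The full cone of curves of $\wY$}\label{sec:round}

\subsection{Eckardt divisors}

The 45 Eckardt divisors of $\oY$ are indexed by the tritangent triples of lines, or equivalently by the $D_4$ subsystems orthogonal to them. We recall their geometry from \cite{Nar}, \cite[\S6]{vG}, and \cite[\S1]{CvG}; see also \cite[\S2.1]{Sch}.

\begin{proposition}\label{prop:eckardt}
Let $D\subset\oY$ be the Eckardt divisor of a $D_4$ subsystem $\Psi$.
\begin{enumerate}
\item The divisor $D$ is fixed pointwise by an involution in $W$. It is obtained from $\bP^3=\bP(\bC\Psi)$ by blowing up the 12 points orthogonal to the $A_3$ subsystems of $\Psi$, and then the 16 lines orthogonal to the $A_2$ subsystems.
\item For $\alpha\in\Psi$, the divisor $D_\alpha$ cuts out the strict transform of the mirror $\alpha^\perp$. The surface over an $A_3$ point is the $2A_1$ surface $P=D_\alpha\cap D_\beta$, where $\alpha,\beta\notin\Psi$ are the two roots orthogonal to that $A_3$. Here $D_\alpha|_D=D_\beta|_D=P$.
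\item A cusp $K$ meets $D$ exactly when one of its three factors lies in $\Psi$. It then cuts out the exceptional divisor over the corresponding line. If the factor is the third one, then $D|_K=h_1+h_2$.
\item An Eckardt divisor whose triple has no line in common with that of $D$ meets $D$ in the strict transform of a quadric. This quadric contains the nine $A_3$ points off one of the 16 lines.
\end{enumerate}
\end{proposition}

Distinct Eckardt divisors meet transversally, since they become hyperplanes when the stabilizer of a point is linearized. Let $\ell$ be the hyperplane class of $\bP^3$. Then
\begin{equation}\label{eq:eck}
H|_D=3\ell-\sum P,\qquad D|_D=-\ell+\sum P,
\end{equation}
where the sums run over the 12 surfaces in (2). The first formula follows from (2) and (3), because each point lies on six mirrors and each line on three. For the second, recall that the blowup of $\oY$ along the 12 surfaces $P$ is Naruki's blowup of the $D_4$ toric variety \cite[\S1.2]{CvG}. There $D$ is the strict transform of the exceptional divisor over the identity. It meets the later centers transversally, so its normal bundle there is $-\ell$.

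\subsection{A dual Hesse surface in $\oY$}

All indices below lie in $\bZ/3$. Let $\epsilon_i$, $\epsilon'_j$, $\epsilon''_k$ be the weights of the standard representations of three orthogonal copies of $A_2$. Up to sign, the roots of $E_6$ are
\[
\alpha_i=\epsilon_{i+1}-\epsilon_{i-1},\quad
\beta_j=\epsilon'_{j+1}-\epsilon'_{j-1},\quad
\gamma_k=\epsilon''_{k+1}-\epsilon''_{k-1},\quad
r_{ijk}=\epsilon_i+\epsilon'_j+\epsilon''_k .
\]
The root $r_{ijk}$ is orthogonal to $\alpha_i$, $\beta_j$, $\gamma_k$, and to the roots $r_{i'j'k'}$ which agree with it in exactly one index. We write $D_{ijk}$ for its $A_1$ divisor. The 40 cusps are as follows.
\begin{itemize}
\item One cusp $K_\infty$, with factors $\{\alpha_i\}_i$, $\{\beta_j\}_j$, $\{\gamma_k\}_k$.
\item 27 cusps $K_{ijk}$, with factors $\{\alpha_i,r_{i\pm1,j,k}\}$, $\{\beta_j,r_{i,j\pm1,k}\}$, $\{\gamma_k,r_{i,j,k\pm1}\}$.
\item Six cusps of \emph{type $+$}, each consisting of the $r_{ijk}$ on a level set of $j-i+k$ or of $j-i-k$. Their factors are the subsets on which $i+j$ is constant.
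\item Six cusps of \emph{type $-$}, each consisting of the $r_{ijk}$ on a level set of $i+j+k$ or of $i+j-k$. Their factors are the subsets on which $j-i$ is constant.
\end{itemize}
Let $K_+$ and $K_-$ be the sums of the cusps of types $+$ and $-$.

For $s\in\bZ/3$, let $D_s$ be the Eckardt divisor of the subsystem
\[
\Psi_s=\{\gamma_0,\gamma_1,\gamma_2\}\cup\{r_{ijk}:i+j=s\}.
\]
On $\bC\Psi_s$ we use the linear forms $y_i=\epsilon_i+\epsilon'_{s-i}$ and $z_k=-\epsilon''_k$, which satisfy $\sum y_i=\sum z_k=0$. The mirrors are the planes $y_i=z_k$ and $z_k=z_{k'}$. The 16 lines are of three kinds: the line $z=0$, belonging to $K_\infty$; the nine lines $y_i=z_{k+1}=z_{k-1}$, belonging to the $K_{i,s-i,k}$; and the six lines on which $y$ is a permutation of $z$, belonging to the cusps of type $+$. In particular, $D_s$ is disjoint from $K_-$.

Three of the $A_3$ points lie on the line $z=0$. We call them and their surfaces $D_{\alpha_i}\cap D_{\beta_{s-i}}$ \emph{far}. At the other nine points, both $y$ and $z$ are permutations of $(-2,1,1)$. We call these points and their surfaces \emph{near}. The surface over the near point with $y_i=z_k=-2$ is $D_{i+1,j+1,k}\cap D_{i-1,j-1,k}$, where $j=s-i$.

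\begin{lemma}\label{lem:S}
Any two of $D_0,D_1,D_2$ meet in the same surface $S$. It is isomorphic to the blowup of $\bP^2$ at the 12 triple points of the nine lines
\[
(u^3-1)(v^3-1)(u^3-v^3)=0 .
\]
The strict transforms $L_1,\dots,L_9$ of these lines are cut out by the six cusps of type $+$ and the three $D_{\gamma_k}$. The exceptional curves over the nine points $u^3=v^3=1$ are the $3A_1$ curves
\[
C_{c,k}=\bigcap_{j-i=c}D_{ijk},
\]
and $D_{ijk}|_S=C_{j-i,k}$. The divisors $D_{\alpha_i}$, $D_{\beta_j}$, $K_{ijk}$, and $K_-$ are disjoint from $S$.
\end{lemma}

\begin{proof}
Any two of the $\Psi_s$ span the root space of $E_6$, so their triples have no common line, and Proposition \ref{prop:eckardt}(4) applies. The reflections in the $\gamma_k$ preserve every $D_s$, and $z=0$ is the only one of the 16 lines which they all preserve. So both of the other divisors meet $D_s$ in the strict transform of a quadric through the near points. Each of the six lines of type $+$ passes through three near points, so such a quadric contains these lines. It is therefore the smooth quadric $\sum y_i^2=\sum z_k^2$.

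This quadric meets each line $y_i=z_{k+1}=z_{k-1}$ transversally in two near points. It meets the line $z=0$ transversally in two points which are not far points. So $S$ is the blowup of the quadric at these two points and the nine near points, and the disjointness statement follows. The tangent plane at the near point with $y_i=z_k=-2$ is the mirror $y_i=z_k$ of $r_{i,s-i,k}$. This identifies the nine exceptional curves with the $C_{c,k}$. To compute $D_{ijk}|_S$, apply Proposition \ref{prop:eckardt}(2) with any $s\ne i+j$.

Let $\zeta$ be a primitive cube root of unity, and put $y_\pm=\sum\zeta^{\pm i}y_i$ and $z_\pm=\sum\zeta^{\pm k}z_k$. The quadric is $y_+y_-=z_+z_-$. The functions
\[
u=y_+/z_+=z_-/y_-,\qquad v=y_+/z_-=z_+/y_-
\]
identify it with $\bP^1\times\bP^1$. The six lines become $u^3=1$ and $v^3=1$, the mirrors of the $\gamma_k$ cut out $u^3=v^3$, and the two points on $z=0$ become $(0,0)$ and $(\infty,\infty)$. Finally, the blowup of $\bP^1\times\bP^1$ at $(\infty,\infty)$ is the blowup of $\bP^2$ at the two coordinate points at infinity.
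\end{proof}

The curves $L_i$ are disjoint and have self-intersection $-3$. Contracting them gives the quotient of an abelian surface by $\bZ/3$. Therefore every class in the closed positive cone of $S$ which is orthogonal to $L_1,\dots,L_9$ is nef \cite[\S1, Example]{Tot}.

\subsection{A round cone of nef divisors}

Define divisors on $\oY$ by
\begin{align*}
\Xi_c&=\sum_{\substack{i,j,k\\ j-i=c}}(D_{ijk}+2K_{ijk})+\sum_kD_{\gamma_k}+\sum_{i,j,k}K_{ijk}+K_+\qquad(c\in\bZ/3),\\
\Theta&=\sum_iD_{\alpha_i}+\sum_jD_{\beta_j}+K_- .
\end{align*}
By Lemma \ref{lem:S}, $\Theta|_S=0$ and $\Xi_c|_S=3\sum_kC_{c,k}+\sum_iL_i$. Each $C_{c,k}$ meets three of the $L_i$. For fixed $c$, each $L_i$ meets exactly one of the $C_{c,k}$. Hence, on $S$,
\begin{equation}\label{eq:Xi}
\Xi_c\cdot L_i=0,\qquad\Xi_c^2=0,\qquad\Xi_c\cdot\Xi_{c'}=27\quad(c\ne c').
\end{equation}
Consider the circular cone
\[
\cC=\{\nu\in\bR^3:\nu_0\nu_1+\nu_1\nu_2+\nu_2\nu_0\ge0,\ \ \nu_0+\nu_1+\nu_2\ge0\},
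\]
and put $\Xi_\nu=\sum\nu_c\Xi_c$. By \eqref{eq:Xi} and the fact just recalled, $\Xi_\nu|_S$ is nef for every $\nu\in\cC$.

In $K_\infty$ or $K_{ijk}$, we call a curve $pt\times pt\times\bP^1$ a \emph{third ruling}. The factors are ordered as in the list of cusps above.

\begin{lemma}\label{lem:M}
Let $\nu\in\cC$. For $m\gg0$, the class $M=\Xi_\nu-m\Theta$ is nef on $S$, on $K_+$, on $K_-$, and on all near and far surfaces. It is also nonnegative on all third rulings.
\end{lemma}

\begin{proof}
We have already treated $S$. A cusp of type $+$ is disjoint from $\Theta$, and each of its factors contains one root with $j-i=c$. The contribution $h_1+h_2+h_3$ of these roots to $\Xi_c$ cancels the normal bundle of the cusp, so $M$ is trivial on $K_+$. On $K_-$ the class $-\Theta$ is ample.

A third ruling has degree 1 on the three $A_1$ divisors of the third factor, degree $-1$ on its own cusp, and degree 0 on every other boundary divisor. Thus $\Theta$ has degree 0 on it. The divisor $\Xi_c$ has degree 3 on the third ruling of $K_\infty$. On that of $K_{ijk}$ it has degree $2-2+1-1=0$ if $j-i=c$, and degree $1-1=0$ otherwise. So $M$ has degree $3\sum\nu_c\ge0$ in the first case and degree 0 in the second.

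The four exceptional curves of a near surface $P$ lie in $K_+$ or are third rulings of cusps $K_{ijk}$. Hence $M|_P$ is a multiple of $h$. The multiple is nonnegative, because $P$ contains a curve $C_{c,k}\subset S$ with $h\cdot C_{c,k}=1$. The four exceptional curves of a far surface $P$ are third rulings, so $\Xi_\nu$ is nonnegative on them. Since $-\Theta|_P=2h$, the class $M$ is nonnegative on all ten $(-1)$-curves of $P$ for $m\gg0$. These curves span the cone of curves of $P$.
\end{proof}

Let $Y'\to\oY$ be the blowup along the nine disjoint curves $C_{c,k}$, with exceptional divisor $E$. Let $D'_s=D_s-E$ and $S'\cong S$ be the strict transforms, and put
\[
N=H+D_0+D_1+D_2-2E=H+D'_0+D'_1+D'_2+E .
\]

\begin{lemma}\label{lem:N}
The class $N$ is nef on $Y'$, and
\[
N|_{D'_s}=2\ell+2S',\qquad N|_{S'}=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eck} and Lemma \ref{lem:S}, the class $H+D_0+D_1+D_2$ restricts to $2\ell+2S$ on $D_s$. This gives the first formula. Put $C=\sum C_{c,k}$. Restricting \eqref{eq:eck} to $S$ gives $H|_S=3\ell-C$ and $D_s|_S=-\ell+C$. So $(H+3D_s)|_S=2C$ for each $s$. Averaging over $s$ gives the second formula.

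The curve $C_{c,k}$ is the intersection of three $A_1$ divisors, each of degree $-1$ on it. So the corresponding component of $E$ is $\bP^1\times\bP^2$, with normal bundle $\cO(-1,-1)$. Since $H\cdot C_{c,k}=1$ and $D_s\cdot C_{c,k}=-1$, the class $N$ restricts to $\cO(0,2)$ there. Thus $N$ is nef on $E$, and by the two formulas it is nef on each $D'_s$. On any other curve its degree is at least that of $H$.
\end{proof}

\begin{proposition}\label{prop:extend}
With $M$ as in Lemma \ref{lem:M}, the class $M+nN$ is nef on $Y'$ for $n\gg0$.
\end{proposition}

\begin{proof}
We divide the irreducible curves $\Gamma\subset Y'$ into four kinds according to their images in $\oY$. For each kind we find a bound on $n$ which does not depend on $\Gamma$.

(a) The image lies in $S$, in $K_\pm$, or in a near or far surface. This includes all curves in $E$. Both $M$ and $N$ are nonnegative on $\Gamma$.

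(b) The image lies in $K_\infty$ or in some $K_{ijk}$. These cusps are disjoint from the curves $C_{c,k}$, each of which meets only two cusps, both of type $+$. By Proposition \ref{prop:eckardt}(3), $N$ restricts to $3(h_1+h_2)$ on $K_\infty$ and to $h_1+h_2$ on $K_{ijk}$. The coefficient of $h_3$ in the restriction of $M$ is nonnegative by Lemma \ref{lem:M}. So $M+nN$ is nef on these cusps for $n\gg0$.

(c) The image lies in some $D_s$, and $\Gamma$ is not of the previous kinds. Then the image is contained neither in $S$ nor in the exceptional locus of $D_s\to\bP^3$. By Lemma \ref{lem:N}, $N\cdot\Gamma\ge2\ell\cdot\Gamma$. The morphism $D_s\to\bP^3$ has an effective exceptional divisor whose negative is relatively ample. So for $n\gg0$, the class $M|_{D_s}+2n\ell$ is the sum of an ample class and an effective exceptional divisor. It is therefore positive on $\Gamma$.

(d) The image lies in no cusp and in no $D_s$. Then $N\cdot\Gamma\ge H\cdot\Gamma$. The class $-B_{A_2^3}$ is ample over $\oM$. So for $n\gg0$, the class $M+nH$ on $\oY$ is the sum of an ample class and a positive multiple of $B_{A_2^3}$. It is therefore positive on $\Gamma$.
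\end{proof}

The ideal of each $3A_1$ curve becomes invertible once the $4A_1$ points and the strict transforms of the $3A_1$ curves have been blown up. So the morphism $\wY\to\oY$ factors through $Y'$, and we may pull back all of these classes to $\wY$.

\begin{theorem}\label{thm:round}
The set
\[
\cF=\{\Gamma\in\NE(\wY):N\cdot\Gamma=\Theta\cdot\Gamma=0\}
\]
is a face of $\NE(\wY)$. The linear map $\Gamma\mapsto(\Xi_0\cdot\Gamma,\Xi_1\cdot\Gamma,\Xi_2\cdot\Gamma)$ sends $\cF$ onto the circular cone
\[
\cC^\vee=\{d\in\bR_{\ge0}^3:d_0^2+d_1^2+d_2^2\le2(d_0d_1+d_1d_2+d_2d_0)\}.
\]
Consequently $\NE(\wY)$ has uncountably many extremal rays, the cone spanned by the classes of curves is not closed, and the nef cone of $\wY$ is not polyhedral.
\end{theorem}

\begin{proof}
Taking $\nu=0$ in Proposition \ref{prop:extend}, we find that $nN-m\Theta$ is nef for some $m,n>0$. So $\cF$ is cut out by two nef classes, and it is a face. For $\Gamma\in\cF$ and $\nu\in\cC$, the same proposition gives $\Xi_\nu\cdot\Gamma\ge0$. Thus the image of $\cF$ lies in the dual cone of $\cC$. Since $\cC$ is self-dual for its Lorentzian form, the dual cone is
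\[
\{(\nu_1+\nu_2,\ \nu_2+\nu_0,\ \nu_0+\nu_1):\nu\in\cC\}=\cC^\vee .
\]

Conversely, let $\nu\in\cC$, and let $\widetilde S$ be a resolution of the strict transform of $S$ in $\wY$. The pullback of $\Xi_\nu$ to $\widetilde S$ is nef, so it lies in $\NE(\widetilde S)$. Its pushforward to $\wY$ belongs to $\cF$, because $N$ and $\Theta$ are trivial on $\widetilde S$. By \eqref{eq:Xi}, this class maps to $27(\nu_1+\nu_2,\nu_2+\nu_0,\nu_0+\nu_1)$. So the image of $\cF$ is all of $\cC^\vee$.

The cone $\cF$ is closed and contains no line, so each of its elements is a finite sum of extremal vectors. Each of the uncountably many boundary rays of $\cC^\vee$ is extremal, and hence is the image of an extremal ray of $\cF$. Since $\cF$ is a face, these rays are extremal in $\NE(\wY)$. In particular, neither $\NE(\wY)$ nor its dual is polyhedral. Only countably many rays contain the class of a curve, so the cone spanned by these classes is not closed.
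\end{proof}

\begin{remark}
The proof applies to every smooth projective variety with a birational morphism to $Y'$. This includes the log canonical model $\oY_2$ of \cite{Sch}, obtained from $\oY$ by blowing up only the $4A_1$ points and the $3A_1$ curves.
\end{remark}

\end{document}
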